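\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Sharp asymptotics for $2D$ critical first-passage percolation with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study first-passage percolation on the triangular lattice when the distribution function $F$ of the vertex weights has $F(0)=1/2$. Let $T_n$ be the passage time from the origin to the boundary of the box of radius $n$. Damron, Hanson and Lam found the limit of $T_n/\log n$ and asked about the growth of $T_n$ when this limit is zero. We prove that for every critical $F$ for which the mean is finite,
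\[
\E T_n=\frac{1}{2\sqrt3\pi}\int_8^n F^{-1}\Big(\frac12+r^{-3/4}\Big)\frac{dr}{r}+O(1).
\]
We also find the leading term of the variance and, with no moment assumption, prove a strong law, a central limit theorem and a law of the iterated logarithm, all with explicit centering and scaling. This answers the question of Damron, Hanson and Lam. For Bernoulli weights, it proves a conjecture of Yao on the centering in the central limit theorem.
\end{abstract}

\section{Introduction}

Let $\T$ be the triangular lattice, realized as the graph on $\Z^2$ in which two vertices are adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,-1)$. Fix a distribution function $F$ with $F(0^-)=0$ and $F(0)=1/2$. Give the vertices i.i.d.\ labels $\omega_v$, uniform on $(0,1)$, and weights $t_v=F^{-1}(\omega_v)$, where $F^{-1}(u)=\inf\{y:F(y)\ge u\}$. The passage time of a path $\gamma=(x_1,\dots,x_m)$ is $T(\gamma)=\sum_{i=2}^m t_{x_i}$, and $T(A,B)$ is the infimum of $T(\gamma)$ over paths from $A$ to $B$. With $B(n)=\{x:\|x\|_\infty\le n\}$ and $\partial B(n)=\{x:\|x\|_\infty=n\}$, we put
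\[
T_n=T(0,\partial B(n)).
\]
Since $1/2$ is the threshold for site percolation on $\T$, this is the critical case of first-passage percolation.

The order of growth of $T_n$ was found by Damron, Lam and Wang \cite{DLW}, who worked with edge weights on the square lattice. Under moment assumptions, the mean and variance are comparable to $\sum_{k\le\log n}a_k$ and $\sum_{k\le \log n}a_k^2$, where $a_k=F^{-1}(1/2+2^{-k})$ and $k\geq 2$. Extending work of Kesten and Zhang \cite{KZ}, they also proved a central limit theorem, centered at the mean. For Bernoulli weights on $\T$, Yao \cite{Y14,Y18} used the conformal loop ensemble CLE$_6$ and the formula of \cite{SSW} to show that $T_n/\log n\to\mu$ almost surely and
\begin{equation}\label{eq:yao}
\frac{\Var T_n}{\log n}\to\sigma^2,\qquad\text{where}\quad \mu=\frac1{2\sqrt3\pi},\quad \sigma^2=\frac{2}{3\sqrt3\pi}-\frac1{2\pi^2}.
\end{equation}
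Damron, Hanson and Lam \cite{DHL} proved that for general $F$ the two limits are $\mu I$ and $\sigma^2I^2$, where $I=\inf\{x>0:F(x)>1/2\}$.

Two problems were left open. When $I=0$ both limits vanish, and it is asked in \cite{DHL} whether $T_n/\sum_{k=2}^{\lfloor\log n\rfloor}a_k$ converges. Also, the known error $o(\log n)$ in the mean is too large to center the central limit theorem. Even for Bernoulli weights, the centering $\mu\log n$ is a conjecture in \cite[Section~1.1]{Y19}. We solve both problems. Define, for $r\ge1$ and $i=1,2$,
\[
\phi(r)=F^{-1}\Big(\frac12+\min\Big\{r^{-3/4},\frac14\Big\}\Big),\qquad \Phi_i(n)=\int_1^n\phi(r)^i\,\frac{dr}{r},
\]
and let $Y$ be the minimum of six independent copies of $t_v$.

\begin{thm}\label{thm:main}
If $\Phi_1(n)\to\infty$, then
\begin{equation}\label{eq:lln}
\lim_{n\to\infty}\frac{T_n}{\Phi_1(n)}=\frac1{2\sqrt3\pi}\quad\text{almost surely}.
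\end{equation}
If $\E Y<\infty$, then
\begin{equation}\label{eq:mean}
\E T_n=\frac{\Phi_1(n)}{2\sqrt3\pi}+O(1).
\end{equation}
If $\E Y^2<\infty$, then $\Var T_n$ is bounded when $\Phi_2$ is bounded, and otherwise
\begin{equation}\label{eq:var}
\lim_{n\to\infty}\frac{\Var T_n}{\Phi_2(n)}=\frac{2}{3\sqrt3\pi}-\frac1{2\pi^2}.
\end{equation}
\end{thm}

The next result gives the exact size of the error in \eqref{eq:lln}. It needs no moment assumption.

\begin{thm}\label{thm:fluct}
If $\Phi_2$ is bounded, then $\sup_n|T_n-\mu\Phi_1(n)|<\infty$ almost surely. Otherwise
\[
\frac{T_n-\mu\Phi_1(n)}{\sigma\sqrt{\Phi_2(n)}}\Rightarrow N(0,1),
\]
and, for each choice of sign,
\[
\limsup_{n\to\infty}\frac{\pm(T_n-\mu\Phi_1(n))}{\sigma\sqrt{2\Phi_2(n)\log\log\Phi_2(n)}}=1\quad\text{almost surely}.
\]
\end{thm}

As to the question in \cite{DHL}, the limit always exists if the sum is stopped at $\frac34\log_2n$, but it need not exist as originally posed.

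\begin{cor}\label{cor:question}
Suppose that $\Sigma(x)=\sum_{k=2}^{\lfloor x\rfloor}a_k$ is unbounded. Then
\[
\lim_{n\to\infty}\frac{T_n}{\Sigma(\frac34\log_2n)}=\frac{2\log2}{3\sqrt3\pi}\quad\text{almost surely}.
\]
Hence $T_n/\Sigma(\log n)$ converges almost surely if and only if $\Sigma(\beta x)/\Sigma(x)$ converges as $x\to\infty$, where $\beta=3/(4\log2)$. Convergence fails for some bounded weights for which $\E T_n$ and $\Var T_n$ both diverge and are $o(\log n)$.
\end{cor}

\begin{rem}
\begin{enumerate}
\item Since $\phi(r)\downarrow I$, we have $\Phi_i(n)/\log n\to I^i$, and the theorem of \cite{DHL} follows. Even for $I>0$, one cannot in general replace $\Phi_1(n)$ by $I\log n$ in Theorem~\ref{thm:fluct}. The difference has order $(\log n)^{3/4}$ if $F^{-1}(1/2+u)=I+(\log(1/u))^{-1/4}$ for small $u$.
\item If $F^{-1}(1/2+u)\sim(\log(1/u))^{-\alpha}$ as $u\downarrow0$, with $0<\alpha<1$, then almost surely
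\[
T_n\sim\frac{(4/3)^\alpha}{2\sqrt3\pi(1-\alpha)}(\log n)^{1-\alpha}.
\]
For $\alpha=1$ one gets $T_n\sim\frac{2}{3\sqrt3\pi}\log\log n$.
\item The moment conditions are necessary, because $T_n$ is at least the minimum weight of the six neighbors of $0$. The error in \eqref{eq:mean} cannot be $o(1)$ in general. Indeed, adding $1$ to $F^{-1}$ on $(3/4,1)$ does not change $\Phi_1$, and raises $\E T_n$ by at least $4^{-6}$.
\end{enumerate}
\end{rem}

\paragraph{Question:} If $\E Y^2<\infty$, is $\Var T_n=\sigma^2\Phi_2(n)+O(1)$? We do not prove this even for Bernoulli weights, where \eqref{eq:yao} is an input to our argument.

\medskip
Throughout, $C$ and $c$ are positive constants that may change from line to line. They may depend on $F$ and on the order of a moment, but never on a scale or on a percolation parameter $p$. We write $\|X\|_q$ for the $L^q$ norm of a random variable.

\subsection{Sketch of proofs}

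\subsubsection{Sketch of the reduction to Bernoulli weights}

Let $T^p$ be the passage time for the weights $\one_{\{\omega_v>p\}}$. For each path, $T(\gamma)$ is the integral of $T^p(\gamma)$ against $dF^{-1}(p)$. Up to a bounded error, $T^p(0,\partial B(n))$ equals the critical Bernoulli time to distance $\min\{n,L(p)\}$, where $L(p)\asymp(p-1/2)^{-4/3}$ is the correlation length; see \cite[Theorem~2]{Y19}. This gives the lower bound. For the upper bound we need one path that is nearly optimal for all $p$ at once.

As in \cite{DHL}, we use a Bernoulli geodesic whose nonzero weights are small. The construction there, adapted from \cite{KSZ}, finds labels within $r^{-c}$ of $1/2$ at distance $r$ from the origin, for a small $c$. We need the sharp order $r^{-3/4}$. We show by local resampling that two large open clusters that touch are very likely to touch at a vertex with such a label. The six-arm estimate then upgrades this qualitative statement to a polynomial bound. The result is Proposition~\ref{prop:compare}: crossing a closed circuit at distance $r$ costs $\phi(r)$, and the errors are summable over scales.

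\subsubsection{Sketch of the estimate for the Bernoulli mean}

Convergence to CLE$_6$, without a rate, does not give a bounded error, so we work on the lattice. Following Khristoforov and Smirnov \cite{KS}, we consider loop configurations with one extra path, running from the boundary to a point $z$. Let $\mathcal N$ be the number of loops around $0$, and $\theta$ the winding angle of the path about $0$. The key observation is that
\[
\E_z[2\sqrt3\pi\,\mathcal N-i\theta]-\log|z|
\]
is discrete holomorphic up to a summable error. An approximate mean value property then gives $2\sqrt3\pi\,\E\mathcal N=\log n+O(1)$. This part uses no scaling limit.

\section{Preliminaries}

A vertex $v$ is $p$-open if $\omega_v\le p$, and $p$-closed otherwise. The words open and closed, which we call colors, refer to $p=1/2$. We identify vertices with the hexagonal faces of the dual lattice. An interface is a path of dual edges, each separating an open hexagon from a closed one. Put
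\[
B(x,r)=x+B(r),\qquad A(x;r,R)=B(x,R)\setminus B(x,r),\qquad A_j=A(0;2^j,2^{j+1}).
\]
A crossing (or arm) of $A(x;r,R)$ is a path in it from a neighbor of $B(x,r)$ to $\partial B(x,R)$. We freely use the RSW theorem, the FKG and BK inequalities and Russo's formula \cite{Gr,No}. For $1/2\le p\le3/4$, let
\[
k(p)=\min\{k\ge0:2^{-3k/4}\le p-1/2\},\qquad k(1/2)=\infty.
\]

Write $N_k^p=T^p(0,\partial B(2^k))$ and $N_k=N_k^{1/2}$. By planar duality \cite[Proposition~2.4]{Y18}, $N_k^p$ is the maximal number of disjoint $p$-closed circuits around $0$ in $B(2^k)$. This is a deterministic fact about colorings. In particular, a geodesic for $N_k$ meets each circuit of a maximal family exactly once, and has no other closed vertex except possibly $0$. Likewise, in a topological rectangle, the least number of closed vertices on a left-right path is the maximal number of disjoint closed top-bottom paths.

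For $j\le k$, let $N^p_{j,k}$ be the maximal number of disjoint $p$-closed circuits around $0$ in $B(2^k)\setminus B(2^j)$, and let $N_{j,k}=N_{j,k}^{1/2}$. Let $K_j$ be the maximal number of disjoint closed circuits around $0$ that meet $A_j$. Sorting circuits by position gives, for $p\ge1/2$,
\begin{equation}\label{eq:additive}
0\le N_k^p-N_j^p-N_{j,k}^p\le K_j,\qquad 0\le N_k-N_j\le K_j+\dots+K_{k-1}.
\end{equation}
By RSW and BK (see \cite[Lemma~2]{Y19}),
\begin{equation}\label{eq:Ktail}
\prob(K_j\ge m)\le Ce^{-cm}\quad\text{for all }j,m\ge0.
\end{equation}

We collect the known arm estimates that we need.

\begin{lem}\label{lem:arms}
The following hold for arms crossing $A(x;r,R)$, with $1\le r\le R$, and with $r$ large enough for the arms to fit in the case of lower bounds.
\begin{enumerate}
\item[(a)] One arm of a given color has probability at most $C(r/R)^c$. Three arms in a half-plane have probability at most $C(r/R)^2$. Six disjoint arms, not all of one color, have probability at most $C(r/R)^{11/4}$.
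\item[(b)] Four arms of alternating colors have probability comparable to $(r/R)^{5/4}$. If $R\le2^{k(p)}$, the upper bound also holds for every product measure whose parameters lie in $[1/2,p]$.
\item[(c)] Four disjoint closed arms have probability at most $C(r/R)^{5/4+c}$.
\item[(d)] Requiring the four arms in (b) to be well separated, to land on prescribed sides of a box, and to continue along disjoint corridors of width and length comparable to $R$, changes the probability by at most a constant factor.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), see \cite{SW} and \cite[Sections~4 and~5]{No}; the six-arm exponent is $35/12$. The critical estimate in (b) is due to Du, Gao, Li and Zhuang \cite[Theorem~1.4 and the preceding discussion]{DGLZ}, combined with quasi-multiplicativity. With Kesten's scaling relation it gives $L(p)\asymp2^{k(p)}$, and the rest of (b) is the stability of arm probabilities below $L(p)$ \cite{Ke}, \cite[Sections~6 and~7]{No}. Part (c) is due to Beffara and Nolin \cite{BN}; see also \cite[Lemma~1]{Y19}. Part (d) is Kesten's arm separation theorem together with RSW and the generalized FKG inequality \cite[Section~4]{No}.
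\end{proof}

The following union bound will be used twice.

\begin{lem}\label{lem:union}
Let $\Lambda\ge256$. Consider at most $C\Lambda^{2J}$ lists, each consisting of $J$ independent events of probability at most $\Lambda^{-5/2}$. The probability that at least $9J/10$ events occur in some list is at most $C2^{-J}$.
\end{lem}

\begin{proof}
It is at most $C\Lambda^{2J}2^J\Lambda^{-9J/4}=C(2\Lambda^{-1/4})^J$.
\end{proof}

\section{Construction of a low-weight geodesic}\label{sec:geodesic}

\begin{df}
Among the paths from $0$ that end at their first visit to $\partial B(2^m)$ and minimize $T^{1/2}$, let $\gamma_m$ be one that minimizes the sum of $\omega_v$ over its closed vertices $v\ne0$. Let $\mathcal E_j(p)$ be the event that, for some $m\ge j+2$, the path $\gamma_m$ has a $p$-closed vertex in $A_j$.
\end{df}

The paths $\gamma_m$ do not depend on $F$ or $p$. The goal of this section is the following bound.

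\begin{prop}\label{prop:geodesic}
For $1/2<p\le3/4$ and $j\ge0$, we have $\prob(\mathcal E_j(p))\le C2^{-c(j-k(p))}$.
\end{prop}

We begin with a local resampling statement, which uses the notion of faces from \cite[Section~2]{GPS}. Fix an integer $\Lambda$ and a number $\delta>0$, to be chosen below. For a vertex $x$ and an integer $s$, explore $A(x;2s,\Lambda s)$ as follows. Reveal the colors on $\partial B(x,\Lambda s)$. Then follow each interface starting at the outer boundary until it returns there or reaches the inner boundary, revealing the hexagons on both of its sides. Let $V$ be the component containing $B(x,2s)$ of the set of unrevealed vertices. Given $V$ and the labels outside $V$, the labels in $V$ are i.i.d.\ uniform.

If $2m\ge2$ interfaces cross the annulus, their inner endpoints divide the vertices bordering $V$ into $2m$ connected monochromatic sets of alternating colors, called faces. If none crosses, these vertices form a single monochromatic face. Call $(x,s)$ \emph{regular} if at most four interfaces cross, and their inner endpoints are at mutual distance at least $\delta s$.

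Say that $w$ is $s$-marked if $1/2<\omega_w\le1/2+s^{-3/4}$. When there are four faces, let $G(x,s)$ be the event that
\begin{itemize}
\item a closed path in $V$ joins the two closed faces, and
\item there are $s$-marked vertices $w,w'\in V$ with $\|w-w'\|_\infty\ge s$, each joined to both open faces by paths in $V$ that are open apart from their starting point.
\end{itemize}

\begin{lem}\label{lem:faces}
One can choose $\Lambda\ge256$, $\delta>0$, an integer $s_*$ and $c>0$ such that the following holds for all $x$ and $s\ge s_*$. The pair $(x,s)$ is regular with probability at least $1-\Lambda^{-5/2}$. If it is regular with four faces, then the conditional probability of $G(x,s)$, given $V$ and the labels outside $V$, is at least $c$.
\end{lem}

\begin{proof}
Six crossing interfaces give six alternating arms, which have probability at most $C\Lambda^{-11/4}$. Fix $\Lambda\geq 256$ making this less than $\Lambda^{-5/2}/2$. An inner endpoint within distance $\delta^{1/4}s$ of a corner of $B(x,2s)$ forces one arm from that distance to distance $s$, and so has probability at most $C\delta^c$. Away from the corners, two endpoints within distance $\delta s$ force three half-plane arms from distance $2\delta s$ to distance $\delta^{1/4}s/2$ around one of $C/\delta$ fixed points. This has probability at most $C\delta^{-1}\delta^{3/2}$. Taking $\delta$ small and then $s_*$ large proves the first claim.

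For the second claim, condition as stated, and extend the labels in $V$ to the whole lattice by fresh independent labels. In this paragraph and the next, all events refer to the extended configuration. The four endpoints cut the boundary of $B(x,2s)$ into four arcs, one opposite each face. Through each arc, draw a straight corridor of width $cs$ leading out to $\partial B(x,\Lambda s)$, away from the endpoints and corners. A path that leaves $B(x,2s)$ along such a corridor first exits $V$ at the corresponding face, since it cannot cross a revealed interface while in $V$.

Let $Q,Q'$ be the boxes of radius $s/8$ centered at $x\pm(s,0)$. For $w\in Q$ and $w'\in Q'$, let $G_{w,w'}$ be the following event, which does not involve $\omega_w$ or $\omega_{w'}$. Both vertices have four alternating arms to distance $s/4$. One closed arm of $w$ is joined to one of $w'$, and the other two closed arms continue through the corridors of the two closed faces. On each side of this closed line, the open arms of $w$ and $w'$ are joined and continue through the corridor of the open face on that side. All connections are made inside $B(x,2s)$ and the four corridors, along routes of width at least $cs$ and length at most $Cs$. By Lemma~\ref{lem:arms}(b) and (d), applied in disjoint boxes around $Q$ and $Q'$, we have $\prob(G_{w,w'})\ge cs^{-5/2}$, with $c$ depending only on $\Lambda$ and $\delta$. Let $\mathcal X$ count the pairs for which $G_{w,w'}$ occurs and both vertices are $s$-marked. Then
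\[
\E\mathcal X\ge cs^4\,s^{-5/2}\,s^{-3/2}=c.
\]
Also $\mathcal X\le\mathcal X_Q\mathcal X_{Q'}$, where $\mathcal X_Q$ counts the $s$-marked vertices of $Q$ having four alternating arms to distance $s/4$. The two factors are independent. Two vertices at distance $d$ both have such arms with probability at most $Cd^{-5/2}(d/s)^{5/4}$, by considering three disjoint annuli not containing either vertex. Hence
\[
\E\mathcal X_Q^2\le Cs^2s^{-3/4}s^{-5/4}+Cs^{-3/2}\sum_{w\ne\tilde w\in Q}\|w-\tilde w\|_\infty^{-5/4}s^{-5/4}\le C.
\]
Thus $\prob(\mathcal X>0)\ge(\E\mathcal X)^2/\E\mathcal X^2\ge c$. If $\mathcal X>0$, stopping all paths when they first exit $V$ shows that $G(x,s)$ occurs.
\end{proof}

Say that two open crossings of an annulus are \emph{$p$-linked} if they are joined, within the annulus, by a path having at most one closed vertex and no $p$-closed vertex. Let $U_p(x;r,R)$ be the event that $A(x;r,R)$ has two open crossings that are not $p$-linked.

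\begin{lem}\label{lem:link}
There are integers $M\ge256$ and $\kappa$ such that
\[
\prob(U_p(x;r,Mr))\le M^{-5/2}\quad\text{for all }1/2<p\le3/4\text{ and }r\ge\kappa2^{k(p)}.
\]
\end{lem}

\begin{proof}
Take $x=0$, and write $A=A(0;r,Mr)$ and $A'=A(0;2r,Mr/2)$. Call an open cluster of $A$ \emph{large} if it contains a crossing of $A$. A \emph{contact} of two distinct large clusters is a vertex of $A$ adjacent to both. It is \emph{cheap} if it is $p$-open. Let $E$ be the event that some two large clusters have a contact in $A'$, but have no cheap contact.

Suppose two open crossings of $A$ are not $p$-linked, and take crossings of $A'$ contained in them. If these are joined in $A'$ by a path with at most one closed vertex, then $E$ occurs. If not, duality gives two disjoint closed crossings in each of the two regions between them, so $A'$ has six arms. Fix $M\geq 256$ so large that the latter event has probability at most $M^{-5/2}/2$. It remains to prove that $\prob(E)\to0$ as $r/2^{k(p)}\to\infty$, uniformly in $p$.

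Let $s_0=\max\{s_*,2^{k(p)}\}$ and $s_j=\Lambda^js_0$, and let $J$ be the largest integer with $s_J\le r/4$. For $v\in A'$ and $0\le j<J$, put $x_j(v)=s_j\lfloor v/s_j\rfloor$, rounding each coordinate. We call the pairs $(x_j(v),s_j)$ \emph{cells}. For fixed $v$, the annuli $A(x_j(v);2s_j,\Lambda s_j)$ are disjoint, and are contained in $A$ away from its boundary. The list of cells of $v$ is determined by $x_0(v)$, so there are at most $C\Lambda^{2J}$ lists. By Lemmas~\ref{lem:union} and~\ref{lem:faces}, outside an event of probability $C2^{-J}$, every $v\in A'$ has at least $J/10$ regular cells.

For a cell $b=(x,s)$, let $E_b$ be the event that $b$ is regular with four faces, and that the open clusters of $A\setminus V$ containing the two open faces
\begin{itemize}
\item are distinct, and each contains a crossing of $A$;
\item have no common $p$-open neighbor in $A\setminus B(x,\Lambda s)$.
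\end{itemize}
This event is determined by $V$ and the labels outside $V$.

Suppose $E$ occurs, with clusters $\mathcal D,\mathcal D'$ and contact $v$, and let $b$ be a regular cell of $v$. Both clusters meet $V$ and leave it, so each contains an open face. Hence there are four faces, and each cluster contains exactly one open face. An excursion of $\mathcal D$ into $V$ can be replaced by a path in its face. So $\mathcal D\setminus V$ is connected and contains a crossing of $A$, and likewise for $\mathcal D'$. Thus $E_b$ occurs. It follows that
\begin{equation}\label{eq:count1}
\prob(E)\le C2^{-J}+\frac{10}{J}\sum_b\prob(E_b)\le C2^{-J}+\frac CJ\sum_b\prob(E_b\cap G(b)),
\end{equation}
where the second inequality is Lemma~\ref{lem:faces}.

On $E_b\cap G(b)$, the two open faces are connected neither outside $V$ nor inside $V$. They therefore lie in distinct large clusters. Since $s\ge2^{k(p)}$, every $s$-marked vertex is $p$-open. So the set of cheap contacts of these clusters lies in $B(x,\Lambda s)$ and has diameter at least $s$. A given set has these two properties for at most $C$ cells: its diameter leaves at most two choices of $s$, and then there are at most $(2\Lambda+1)^2$ choices of $x\in s\Z^2$. Therefore
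\[
\sum_b\one_{E_b\cap G(b)}\le C\,(\text{number of large clusters})^2.
\]
The right side has bounded expectation by RSW and BK. Now \eqref{eq:count1} gives $\prob(E)\le C/J$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:geodesic}]
Let $r_i=M^i\kappa2^{k(p)}$, and let $J$ be the largest integer with $r_J\le2^{j-1}$. We may assume that $J\ge1$. Cover $A_j$ by at most $CM^{2J}$ boxes $B(x,r_0)$ with $x\in A_j$. By \eqref{eq:Ktail} and Lemmas~\ref{lem:union} and~\ref{lem:link}, with probability at least $1-Ce^{-cJ}$ both of the following hold:
\begin{itemize}
\item $K_{j-1}+K_j+K_{j+1}\le J/10$;
\item for each center $x$, fewer than $9J/10$ of the events $U_p(x;r_i,r_{i+1})$, $0\le i<J$, occur.
\end{itemize}
We show that $\mathcal E_j(p)$ then fails. Suppose that $m\ge j+2$ and that $\gamma_m$ has a $p$-closed vertex $v\in B(x,r_0)$. The closed vertices of $\gamma_m$ other than $0$ lie on disjoint closed circuits, so at most $J/10$ of them are in $B(x,r_J)\subset A_{j-1}\cup A_j\cup A_{j+1}$. Hence for some $i$, the annulus $A(x;r_i,r_{i+1})$ contains no closed vertex of $\gamma_m$, and $U_p(x;r_i,r_{i+1})$ fails.

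The path $\gamma_m$ crosses this annulus both before and after visiting $v$. The two crossings are open, so they are $p$-linked. Replace the intervening part of $\gamma_m$ by the link, and erase loops. This removes $v$ and adds at most one closed vertex, whose label is at most $p<\omega_v$. The number of closed vertices does not increase, and the sum of their labels strictly decreases. This contradicts the choice of $\gamma_m$.
\end{proof}

\section{Comparison with Bernoulli weights}

Let $\nu$ be the finite measure on $[1/2,3/4)$ with $\nu([1/2,u))=F^{-1}(u)$ for $1/2<u\le3/4$, and write $\phi_j=\phi(2^j)$. Then
\begin{equation}\label{eq:layer}
F^{-1}(\omega_v\wedge\tfrac34)=\int\one_{\{\omega_v>p\}}\,\nu(dp),\qquad \nu\{p:k(p)>j\}=\phi_j.
\end{equation}
In particular $\nu$ has total mass $\phi_0=F^{-1}(3/4)$. With $X_j=N_{j+1}-N_j$, define
\begin{equation}\label{eq:S}
S_k=\int N_{k\wedge k(p)}\,\nu(dp)=\phi_0N_0+\sum_{j<k}\phi_jX_j.
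\end{equation}

\begin{prop}\label{prop:compare}
There is an almost surely finite random variable $W$ such that
\[
|T_n-S_k|\le W+\phi_k(K_k+K_{k+1})\quad\text{whenever }2^k\le n<2^{k+1}.
\]
If $q\ge1$ and $\E Y^q<\infty$, then $\E W^q<\infty$.
\end{prop}

The lower bound rests on the next lemma. Its case $q=1$ is essentially \cite[Lemma~4]{Y19}, and we follow the pivotal estimate given there.

\begin{lem}\label{lem:lower}
Let $Z^-(p)=N_{k(p)}-N^p_{k(p)}$. For every $q\ge1$, the norm $\|Z^-(p)\|_q$ is bounded uniformly over $1/2<p\le3/4$.
\end{lem}

\begin{proof}
Fix $0\le i<k(p)$. For $p'\in[1/2,p]$, color $B(2^i)$ using the threshold $p'$ and its complement using the threshold $1/2$. Let $\tilde N^{p'}$ be the resulting Bernoulli passage time from $0$ to $\partial B(2^{i+1})$. By Russo's formula, $-\frac{d}{dp'}\E\tilde N^{p'}$ is the expected number of $v\in B(2^i)\setminus\{0\}$ whose color affects $\tilde N^{p'}$.

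Take such a $v$, set $R=\|v\|_\infty/2$, and make $v$ closed. Some geodesic then passes through $v$, crossing there one circuit of a maximal family. Let $d$ be the distance from $v$ to the nearest other closed vertex of the geodesic, capped at $R$. The geodesic and the circuit give four alternating arms from $v$ to distance $d-1$. If $d<R$, two disjoint closed circuits around $0$ meet $B(v,d)$, and they give four disjoint closed arms from distance $d$ to distance $R$. Summing over the dyadic scale $2^l$ of $d$ and using Lemma~\ref{lem:arms}(b) and (c), the probability that $v$ is counted is at most
\[
C\sum_{l:\,2^l\le2R}2^{-5l/4}(2^l/R)^{5/4+c}\le CR^{-5/4}.
\]
Summing over $v$ and integrating over $p'$ yields
\[
\prob(\tilde N^{1/2}\ne\tilde N^p)\le C(p-\tfrac12)2^{3i/4}\le C2^{-3(k(p)-i)/4}.
\]
Now $\tilde N^{1/2}=N_{i+1}$ and $\tilde N^p\le N_i^p+K_i$, so by \eqref{eq:additive},
\[
0\le Z^-(p)\le N_{k(p)}-N_i^p\le\tilde N^{1/2}-\tilde N^p+K_i+\dots+K_{k(p)-1}.
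\]
Taking $i=k(p)-m$ and using \eqref{eq:Ktail} gives $\prob(Z^-(p)>m^2)\le Ce^{-cm}$ for $1\le m\le k(p)$. For larger $m$, the same bound follows from $Z^-(p)\le1+K_0+\dots+K_{k(p)-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Since $T_n$ is nondecreasing and $0\le S_{k+1}-S_k\le\phi_kK_k$, it is enough to find $W$ with
\begin{equation}\label{eq:dyadic}
|T_{2^k}-S_k|\le W+\phi_kK_k\quad\text{for all }k.
\end{equation}

For the lower bound, put $Z^-(1/2)=0$. If $k\ge k(p)$, then $N_k^p\ge N_{k(p)}-Z^-(p)$. If $k<k(p)$, then \eqref{eq:additive} and $N^p_{k,k(p)}\le N_{k,k(p)}$ give $N_k^p\ge N_k-Z^-(p)-K_k$, which is also true for $p=1/2$. By \eqref{eq:layer},
\begin{equation}\label{eq:lowerbd}
T_{2^k}\ge\int N_k^p\,\nu(dp)\ge S_k-\phi_kK_k-\int Z^-(p)\,\nu(dp).
\end{equation}

For the upper bound, let $\gamma$ be the part of $\gamma_{k+1}$ up to its first visit to $\partial B(2^k)$. Its closed vertices other than $0$ lie on disjoint closed circuits around $0$. So at most $N_l+K_l$ of them lie in $B(2^l)$, and at most $K_j$ lie in $A_j$. Define
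\[
Z^+(p)=K_{k(p)}+\sum_{j\ge k(p)}K_j\one_{\mathcal E_j(p)},\qquad Z^+(1/2)=0.
\]
By Proposition~\ref{prop:geodesic}, \eqref{eq:Ktail} and H\"older's inequality, $\|Z^+(p)\|_q$ is bounded uniformly in $p$, for each $q$. Taking $l=k\wedge k(p)$ gives
\[
T^p(\gamma)\le N_{k\wedge k(p)}+K_k\one_{\{k(p)>k\}}+Z^+(p),
\]
and therefore
\begin{equation}\label{eq:upperbd}
\sum_{v\in\gamma\setminus\{0\}}F^{-1}(\omega_v\wedge\tfrac34)\le S_k+\phi_kK_k+\int Z^+(p)\,\nu(dp).
\end{equation}

It remains to avoid the $3/4$-closed vertices, which we do by detours as in \cite{CD}. Let $\mathcal C$ be the infinite $3/4$-open cluster. For $v\notin\mathcal C$, let $H(v)$ be the component of $v$ in $\Z^2\setminus\mathcal C$, and let $\Delta(v)$ be the set of vertices outside $H(v)$ and adjacent to it. For $v\in\mathcal C$, put $H(v)=\Delta(v)=\{v\}$. The set $H(v)$ is finite and has connected complement, so $\Delta(v)$ is a connected subset of $\mathcal C$. For $v\notin\mathcal C$, the vertices of $H(v)$ adjacent to $\Delta(v)$ form a connected $3/4$-closed set with the same diameter as $H(v)$. As $3/4$-closed vertices are subcritical, $R_v=1+\diam H(v)$ has an exponential tail. Also $|\Delta(v)|\le CR_v^2$.

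Go from $0$ to $\Delta(0)$ by an optimal path, move within $\Delta(0)$ to rejoin $\gamma$ after its last visit to $H(0)$ (or stay at $0$ if $0\in\mathcal C$), and then follow $\gamma$. Whenever $\gamma$ is about to leave $\mathcal C$, its next vertex $v$ is $3/4$-closed. In that case, move within $\Delta(v)$ to rejoin $\gamma$ after its last visit to $H(v)$. If $\gamma$ ends inside one of the sets $H(\cdot)$, the corresponding $\Delta(\cdot)$ has a vertex outside $B(2^k)$, and we go there instead. Every vertex of $\mathcal C$ has weight at most $\phi_0$. Hence $T_{2^k}$ exceeds the left side of \eqref{eq:upperbd} by at most $T(0,\Delta(0))+\phi_0W'$, where
\[
W'=\sum_{v\in B(1)}|\Delta(v)|+\sum_{j\ge0}K_j\one_{\mathcal E_j(3/4)}\max_{v\in A_j}|\Delta(v)|.
\]
The maximum has $L^q$ norm at most $C(j+1)^2$, so Proposition~\ref{prop:geodesic} shows that $W'$ has all moments. Thus \eqref{eq:dyadic} holds with
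\[
W=\int(Z^-(p)+Z^+(p))\,\nu(dp)+\phi_0W'+T(0,\Delta(0)).
\]
The integral has all moments by Minkowski's inequality, and the last term is finite. To bound its moments, condition on the set of $3/4$-open vertices. The weights remain independent, with tails at most $4\prob(t_v>\cdot)$. Each of the six lattice rays from $0$ meets $\Delta(0)$ within $R_0$ steps, and the rays are disjoint apart from $0$. So the conditional probability that $T(0,\Delta(0))>y$ is at most
\[
\big(4R_0\prob(t_v>y/R_0)\big)^6=(4R_0)^6\,\prob(Y>y/R_0),
\]
with $R_0$ held fixed. Hence $\E T(0,\Delta(0))^q\le4^6\,\E R_0^{6+q}\,\E Y^q$.
\end{proof}

\section{The mean for Bernoulli weights}\label{sec:observable}

\begin{prop}\label{prop:bernoulli}
We have $\E N_k=\mu\log(2^k)+O(1)$.
\end{prop}

Let $n=2^k$ be large. In this section we identify $(x,y)\in\Z^2$ with $x+ye^{i\pi/3}$, so that the hexagons are regular, and $|\cdot|$ is the complex modulus. Let $D$ be the union of the hexagons of $B(n)$. It contains the disk of radius $\sqrt3n/2$ about $0$. Let $\mathbb H$ be the graph formed by the sides of these hexagons, each subdivided at its midpoint. Its vertices are called corners and midpoints. Even subgraphs of $\mathbb H$ are unions of disjoint loops, and they are exactly the interface sets of colorings of $D$ with open exterior.

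Let $\mathcal N$ denote the number of loops around $0$. For a uniform even subgraph, the color switching argument of \cite[Proposition~2.4]{Y18} gives
\begin{equation}\label{eq:switch}
|\E\mathcal N-\E N_k|\le1.
\end{equation}
Indeed, count a closed origin as a circuit. Then $\mathcal N$ has the same law as the maximal number of disjoint closed circuits around $0$, by induction on the domain. Both vanish if there is no such circuit. Otherwise, given the outermost one, each is one more than the corresponding count in its interior. There the coloring is fresh, and the law of the number of loops does not depend on the color of the boundary.

We now add a path, as in \cite{KS}. Fix a corner $u\in\partial D$ of degree two in $\mathbb H$. For a vertex $y\ne u$ of $\mathbb H$, let $\Omega_y$ be the set of subgraphs with odd degree at $u$ and $y$ and even degree elsewhere. Let $\prob_y$ be the uniform measure on $\Omega_y$, with expectation $\E_y$. For $\xi\in\Omega_y$, follow $\xi$ from $u$ until it first reaches $y$, and call this path the \emph{stem}. The rest of $\xi$ consists of disjoint loops, one of which may pass through $y$ if $y$ is a corner. Let $\mathcal N(\xi)$ be the number of these loops that surround $0$, and let $\theta(\xi)$ be the total change of $\arg$ along the stem.

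Given the stem, the loops form a uniform even subgraph among those using no edge of the stem. Equivalently:
\begin{equation}\label{eq:domination}
\parbox{0.84\textwidth}{given the stem, the loops are the interfaces of the coloring in which the hexagons along the stem and outside $D$ are open, and all others are independent and uniformly colored.}
\end{equation}
In particular, the closed set of this coloring is dominated by that of critical percolation. For a midpoint $z$, define
\[
h(z)=\E_z\big[2\sqrt3\pi\,\mathcal N-i\theta\big]-\log|z|.
\]
The grouping into triples in the next proof comes from \cite{KS}; compare also \cite{DCS}. What we add is the treatment of loops around a marked point.

\begin{lem}\label{lem:holo}
Let $v$ be a corner with $|v|\le3n/4$, and let $z_1,z_2,z_3$ be the adjacent midpoints. Then, uniformly in $n$,
\begin{equation}\label{eq:holo}
\Big|\sum_{j=1}^3(z_j-v)h(z_j)\Big|\le C|v|^{-2},\qquad \max_{j,l}|h(z_j)-h(z_l)|\le C|v|^{-c}.
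\end{equation}
\end{lem}

\begin{proof}
Adding or removing the edge $vz_j$ is a bijection $\zeta\mapsto\xi_j$ from $\Omega_v$ to $\Omega_{z_j}$. Fix $\zeta$, and number the midpoints counterclockwise so that its stem arrives at $v$ through $z_1$. Then $z_j-v=\tau^{j-1}(z_1-v)$, where $\tau=e^{2\pi i/3}$. Write
\[
\theta(\xi_j)=\theta(\zeta)+\arg(z_j/v)+w_j,\qquad g_j=2\sqrt3\pi\,\mathcal N(\xi_j)-iw_j.
\]

If $v$ has degree one in $\zeta$, the three configurations only shorten or extend the stem. If $v$ has degree three, a loop of $\zeta$ passes through $z_2,v,z_3$. This loop is kept in $\xi_1$, and becomes part of the stem in $\xi_2$ and $\xi_3$. Unless there is such a loop and it surrounds $0$, we have $w_j=0$ and $g_1=g_2=g_3$.

Suppose the loop surrounds $0$. The stem lies outside it, since it starts on $\partial D$. So leaving $v$ through $z_2$ traverses the loop counterclockwise, and this is what the stem of $\xi_3$ does. Thus $(w_1,w_2,w_3)=(0,-2\pi,2\pi)$ and $\mathcal N(\xi_1)-1=\mathcal N(\xi_2)=\mathcal N(\xi_3)$. It follows that
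\[
g_1+\tau g_2+\tau^2g_3=2\sqrt3\pi+2\pi i(\tau-\tau^2)=0.
\]
In all cases, therefore, $\sum_j(z_j-v)g_j=0$. This identity does not depend on the numbering. Returning to a fixed numbering, we have
\[
h(z_j)=\E_vg_j-\log(z_j/v)-i\E_v\theta-\log|v|.
\]
Since $\sum_j(z_j-v)=\sum_j(z_j-v)^2=0$, Taylor expansion gives $\sum_j(z_j-v)\log(z_j/v)=O(|v|^{-2})$. This proves the first bound.

The differences $g_j-g_l$ are bounded, and vanish unless a loop through $v$ surrounds $0$. The closed side of such a loop contains a closed path from a hexagon at $v$ to distance $c|v|$. By \eqref{eq:domination} and Lemma~\ref{lem:arms}(a), this has probability at most $C|v|^{-c}$. The second bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bernoulli}]
We first claim that
\begin{equation}\label{eq:macro}
|\E_z\mathcal N-\E N_k|\le C\quad\text{for all midpoints $z$ with }n/4\le|z|\le n/2.
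\end{equation}
Fix a path in $\mathbb H$ from $u$ to $z$ that avoids the closed disk of radius $n/5$. Symmetric difference with this path is a bijection from $\Omega_z$ to the even subgraphs, and it preserves the loops contained in the disk. The remaining loops around $0$ are nested, and every second gap between them contains a closed circuit not contained in $B(n/16)$. Under either measure, \eqref{eq:domination} or its analogue without a stem bounds their expected number by $2\E(K_{k-4}+\dots+K_{k-1})+2\le C$. Together with \eqref{eq:switch}, this proves \eqref{eq:macro}.

Let $z_0$ be a midpoint on the hexagon of $0$. A stem ending at $z_0$ leaves no room for a loop around $0$, so $\operatorname{Re}h(z_0)=-\log|z_0|$. Put $\tilde h=h-h(z_0)$. This function also satisfies \eqref{eq:holo}, where we may take $c<1$. Summing the second bound along a path gives $|\tilde h(z)|\le C|z|^{1-c}$ for $|z|\le2n/3$.

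Fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$, and set $\psi(z)=\chi(|z|/n)/z$. Its derivatives of order $m$ are $O(|z|^{-1-m})$. By the first bound in \eqref{eq:holo},
\[
\sum_v\psi(v)\sum_{j=1}^3(z_j-v)\tilde h(z_j)=O\Big(\sum_v|v|^{-3}\Big)=O(1).
\]
Consider a side $vv'$ with midpoint $z$, and let $e_z=v'-v$. The coefficient of $\tilde h(z)$ on the left is
\[
\frac{e_z}2\big(\psi(v)-\psi(v')\big)=-\frac12\big(e_z^2\,\partial\psi(z)+|e_z|^2\,\bar\partial\psi(z)\big)+O(|z|^{-3}),
\]
where $\partial,\bar\partial$ are the Wirtinger derivatives. The error terms contribute $O(\sum_z|z|^{-2-c})=O(1)$.

To treat the terms $e_z^2\,\partial\psi(z)\tilde h(z)$, group the sides in threes according to their endpoint $v$ in one of the two classes of the bipartite hexagonal lattice. In each group, the numbers $e_z^2$ sum to zero, and $\tilde h\,\partial\psi$ varies by $O(|v|^{-2-c})$. So these terms also contribute $O(1)$. Since $|e_z|$ is constant, we are left with
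\[
\sum_z\bar\partial\psi(z)\,\tilde h(z)=O(1),\qquad\text{where}\quad\bar\partial\psi(z)=\frac{\chi'(|z|/n)}{2n|z|}.
\]
These weights are real, nonpositive and supported on $n/4\le|z|\le n/2$. Their sum is a Riemann sum converging to a nonzero constant. Taking real parts and using \eqref{eq:macro}, we obtain $2\sqrt3\pi\,\E N_k-\log n=O(1)$.
\end{proof}

\section{Asymptotics of the mean and variance}

Let $2^k\le n<2^{k+1}$. Since $\phi$ is bounded and nonincreasing,
\begin{equation}\label{eq:sums}
\Phi_i(n)=\log2\sum_{j<k}\phi_j^i+O(1),\qquad i=1,2.
\end{equation}
By \eqref{eq:layer},
\[
\int(k\wedge k(p))\,\nu(dp)=\sum_{j<k}\phi_j,\qquad\iint(k\wedge k(p)\wedge k(p'))\,\nu(dp)\nu(dp')=\sum_{j<k}\phi_j^2.
\]
Integrating Proposition~\ref{prop:bernoulli} in \eqref{eq:S} therefore gives
\begin{equation}\label{eq:ES}
\E S_k=\mu\Phi_1(n)+O(1).
\end{equation}
Together with Proposition~\ref{prop:compare} for $q=1$, this proves \eqref{eq:mean}.

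For $j\le l$, the variables $N_j$ and $N_{j,l}$ are independent. So \eqref{eq:additive} and \eqref{eq:Ktail} give $\Cov(N_j,N_l)=\Var N_j+O(\sqrt{\Var N_j})$. By \eqref{eq:yao}, for each $\epsilon>0$ there is $C_\epsilon$ such that
\[
|\Cov(N_j,N_l)-j\sigma^2\log2|\le\epsilon j\log 2+C_\epsilon\quad\text{for all }j\le l.
\]
Integrating this twice against $\nu$, we get, with a new $C_\epsilon$,
\begin{equation}\label{eq:VS}
|\Var S_k-\sigma^2\Phi_2(n)|\le\epsilon\Phi_2(n)+C_\epsilon.
\end{equation}
If $\E Y^2<\infty$, Proposition~\ref{prop:compare} shows that the standard deviations of $T_n$ and $S_k$ differ by $O(1)$. The statements about the variance in Theorem~\ref{thm:main} follow.

\section{Fluctuations and the law of large numbers}

As in \cite{KZ}, we use a martingale indexed by scales. We apply the following known result. Let $(d_i)$ be martingale differences with $s_k^2=\sum_{i<k}\E d_i^2\to\infty$, and suppose that
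\begin{equation}\label{eq:mgcond}
\sum_{i:\,s_{i+1}>0}s_{i+1}^{-4}\,\E d_i^4<\infty\qquad\text{and}\qquad s_k^{-2}\sum_{i<k}d_i^2\to1\text{ almost surely}.
\end{equation}
Then $\mathcal M_k=\sum_{i<k}d_i$ satisfies $\mathcal M_k/s_k\Rightarrow N(0,1)$ \cite[Theorem~3.2]{HH}. Moreover, $\limsup_k\pm\mathcal M_k/\sqrt{2s_k^2\log\log s_k^2}=1$ almost surely \cite[Theorem~1]{HS}.

\begin{proof}[Proof of Theorem~\ref{thm:fluct}]
Let $\mathcal F_i$ be generated by the labels in $B(2^{i+1})$, and let $\mathcal F_{-1}$ be trivial. For $0\le l\le j$, put $X_j^{(l)}=N_{l,j+1}-N_{l,j}$, which is independent of $\mathcal F_{l-1}$. Both $X_j$ and $X_j^{(l)}$ lie in $[0,K_j]$. They are equal if $B(2^j)\setminus B(2^l)$ contains an open circuit around $0$, since both then depend in the same way only on the closed circuits outside it. By RSW and \eqref{eq:Ktail},
\begin{equation}\label{eq:local}
\|X_j-X_j^{(l)}\|_4\le C2^{-c(j-l)}.
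\end{equation}
In particular $\|\E[X_j\mid\mathcal F_i]-\E X_j\|_4\le C2^{-c(j-i)}$ for $j\ge i$. Define
\[
d_i=\sum_{j\ge i}\phi_j\big(\E[X_j\mid\mathcal F_i]-\E[X_j\mid\mathcal F_{i-1}]\big).
\]
These are martingale differences, and $\|d_i\|_4\le C\phi_i$ because $(\phi_j)$ is nonincreasing. Telescoping gives
\[
\mathcal M_k=\sum_{j<k}\phi_j(X_j-\E X_j)+\sum_{j\ge k}\phi_j\big(\E[X_j\mid\mathcal F_{k-1}]-\E X_j\big),
\]
and the last sum has $L^4$ norm at most $C\phi_k$. By \eqref{eq:S}, \eqref{eq:ES} and Proposition~\ref{prop:compare}, there are variables $\rho_k\geq 0$ with
\begin{equation}\label{eq:approx}
\max_{2^k\le n<2^{k+1}}|T_n-\mu\Phi_1(n)-\mathcal M_k|\le W+C+\rho_k,\qquad\|\rho_k\|_4\le C\phi_k.
\end{equation}

If $\Phi_2$ is bounded, then $\sum\phi_k^2<\infty$. So $\mathcal M_k$ converges and $\rho_k\to0$ almost surely, which proves the first assertion.

Now let $\Phi_2$ be unbounded. Since $\|\mathcal M_k-(S_k-\E S_k)\|_2\le C$, equations \eqref{eq:sums} and \eqref{eq:VS} give
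\[
s_k^2\sim\sigma^2\Phi_2(2^k)\sim\sigma^2\log2\sum_{j<k}\phi_j^2.
\]
As $\phi_k^4\le\phi_0^2\phi_k^2$, the series $\sum_k\phi_k^4/(1+s_k^2)^2$ converges. This gives the first condition in \eqref{eq:mgcond}, and also shows that $\rho_k/s_k\to0$ almost surely.

For the second condition, let $i<l$, and let $d'$ be obtained from $d_l$ by replacing each $X_j$ with $X_j^{(i+1)}$. Then $d'$ is independent of $\mathcal F_i$, and $\|d_l-d'\|_4\le C\phi_l2^{-c(l-i)}$ by \eqref{eq:local}. Hence
\[
|\Cov(d_i^2,d_l^2)|=|\Cov(d_i^2,d_l^2-d'^2)|\le C\phi_i^2\phi_l^22^{-c(l-i)},
\]
so that $\Var\sum_{i<k}d_i^2\le C(1+s_k^2)$. Let $k_m$ be the first $k$ with $s_k^2\ge m^2$, and note that $s_{k_m}^2\le m^2+C$. Chebyshev's inequality and the Borel--Cantelli lemma give the second condition along $(k_m)$, and monotonicity extends it to all $k$. The central limit theorem and the law of the iterated logarithm for $\mathcal M_k$ now pass to $T_n$ through \eqref{eq:approx}.
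\end{proof}

Since $\Phi_2\le\phi_0\Phi_1$, Theorem~\ref{thm:fluct} gives $T_n-\mu\Phi_1(n)=o(\Phi_1(n))$ almost surely whenever $\Phi_1\to\infty$. This proves \eqref{eq:lln} and completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:question}]
The substitution $r^{-3/4}=2^{-x}$ and the monotonicity of $F^{-1}$ give
\[
\Phi_i(n)=\frac{4\log2}3\sum_{k=2}^{\lfloor\frac34\log_2n\rfloor}a_k^i+O(1).
\]
So the limit follows from \eqref{eq:lln}. The criterion follows because $\frac34\log_2n=\beta\log n$, and $\Sigma$ is unbounded with bounded increments.

For the example, put $m_j=(j!)^3$. Set $a_1=1$, and $a_k=1/j!$ for $m_{j-1}<k\le m_j$, $j\ge2$. Define $F$ by $F^{-1}(u)=0$ for $u\le1/2$ and $F^{-1}(1/2+u)=a_k$ for $2^{-k-1}<u\le2^{-k}$. Then $a_k\to0$ and $\sum a_k^2=\infty$. By Theorem~\ref{thm:main}, the mean and variance diverge and are $o(\log n)$. For each fixed $\lambda>0$ we have $\Sigma(\lambda m_j)\sim\min\{\lambda,1\}(j!)^2$. Since $1<\beta<2$, the ratio $\Sigma(\beta x)/\Sigma(x)$ tends to $1$ along $x=m_j$, and to $\beta$ along $x=m_j/2$.
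\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} V. Beffara and P. Nolin. On monochromatic arm exponents for 2D critical percolation. \emph{Ann. Probab.} 39 (2011), 1286--1304.

\bibitem{CD} J. T. Cox and R. Durrett. Some limit theorems for percolation processes with necessary and sufficient conditions. \emph{Ann. Probab.} 9 (1981), 583--603.

\bibitem{DHL} M. Damron, J. Hanson and W.-K. Lam. Universality of the time constant for 2D critical first-passage percolation. \emph{Ann. Appl. Probab.} 33 (2023), 1701--1731. arXiv:1904.12009.

\bibitem{DLW} M. Damron, W.-K. Lam and X. Wang. Asymptotics for 2D critical first passage percolation. \emph{Ann. Probab.} 45 (2017), 2941--2970.

\bibitem{DGLZ} H. Du, Y. Gao, X. Li and Z. Zhuang. Sharp asymptotics for arm probabilities in critical planar percolation. \emph{Comm. Math. Phys.} 405 (2024). arXiv:2205.15901.

\bibitem{DCS} H. Duminil-Copin and S. Smirnov. The connective constant of the honeycomb lattice equals $\sqrt{2+\sqrt2}$. \emph{Ann. of Math.} 175 (2012), 1653--1665.

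\bibitem{GPS} C. Garban, G. Pete and O. Schramm. Pivotal, cluster, and interface measures for critical planar percolation. \emph{J. Amer. Math. Soc.} 26 (2013), 939--1024.

\bibitem{Gr} G. Grimmett. \emph{Percolation}, 2nd edition. Springer, 1999.

\bibitem{HH} P. Hall and C. C. Heyde. \emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{HS} C. C. Heyde and D. J. Scott. Invariance principles for the law of the iterated logarithm for martingales and processes with stationary increments. \emph{Ann. Probab.} 1 (1973), 428--436.

\bibitem{Ke} H. Kesten. Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} 109 (1987), 109--156.

\bibitem{KSZ} H. Kesten, V. Sidoravicius and Y. Zhang. Almost all words are seen in critical site percolation on the triangular lattice. \emph{Electron. J. Probab.} 3 (1998), no. 10.

\bibitem{KZ} H. Kesten and Y. Zhang. A central limit theorem for ``critical'' first-passage percolation in two dimensions. \emph{Probab. Theory Related Fields} 107 (1997), 137--160.

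\bibitem{KS} M. Khristoforov and S. Smirnov. Percolation and $O(1)$ loop model. arXiv:2111.15612.

\bibitem{No} P. Nolin. Near-critical percolation in two dimensions. \emph{Electron. J. Probab.} 13 (2008), 1562--1623.

\bibitem{SSW} O. Schramm, S. Sheffield and D. B. Wilson. Conformal radii for conformal loop ensembles. \emph{Comm. Math. Phys.} 288 (2009), 43--53.

\bibitem{SW} S. Smirnov and W. Werner. Critical exponents for two-dimensional percolation. \emph{Math. Res. Lett.} 8 (2001), 729--744.

\bibitem{Y14} C.-L. Yao. Law of large numbers for critical first-passage percolation on the triangular lattice. \emph{Electron. Commun. Probab.} 19 (2014), no. 18.

\bibitem{Y18} C.-L. Yao. Limit theorems for critical first-passage percolation on the triangular lattice. \emph{Stochastic Process. Appl.} 128 (2018), 445--460. arXiv:1602.00065.

\bibitem{Y19} C.-L. Yao. Asymptotics for 2D critical and near-critical first-passage percolation. \emph{Probab. Theory Related Fields} 175 (2019), 975--1019. arXiv:1806.03737.

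\end{thebibliography}

\end{document}
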